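# The general solution of the Adler–Yamilov system and the completeness of its Darboux–Lax scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Adler–Yamilov system, a lattice version of the nonlinear Schrödinger (NLS) equation, is equivalent to its own linearisation. Its regular solutions are in explicit bijection with the nondegenerate solutions of two linear equations, and each value is recovered by inverting a finite matrix. The fields may lie in any associative algebra, and no decay or periodicity is assumed. We use this bijection to classify the Darboux matrices of all degrees. For complex fields we prove that every regular solution on an $N\times M$ rectangle is a multisoliton solution. For almost all of them, the least number of elementary Bäcklund transformations needed to reach it from the zero solution is exactly $2\lceil (N+M+1)/2\rceil$.

**Keywords:** Darboux transformations, Bäcklund transformations, quad-graph equations, noncommutative lattice equations, soliton solutions.

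## 1 Introduction

Darboux and Bäcklund transformations are a standard source of solutions to integrable partial difference equations. They are usually found from an ansatz of low degree in the spectral parameter and then applied a few times to a simple seed. This leaves open which transformations exist, and which solutions they can reach.

We answer both questions for the Adler–Yamilov system

$$
p_{10}-p_{01}=\frac{\alpha-\beta}{1+p_{00}q_{11}}\,p_{00},\qquad q_{01}-q_{10}=\frac{\alpha-\beta}{1+p_{00}q_{11}}\,q_{11},\qquad \alpha\ne\beta, \tag{1}
$$

where indices denote shifts in $(n,m)\in\mathbb Z^2$. It expresses the permutability of elementary Bäcklund transformations of the NLS system [2, 3, 4].

Fisenko, Konstantinou-Rizos and Xenitidis [1] applied their discrete Darboux–Lax scheme to (1). They obtained Darboux matrices linear in the spectral parameter, a superposition principle, and the one- and two-soliton solutions. A noncommutative version of (1) and its Bäcklund transformations were constructed in [5], and soliton solutions for this family of discretisations are listed as a task for future work in [6]. Multisoliton and Jordan-block solutions of commutative lattice NLS systems are known [7, 8]. All of these solutions belong to finite-parameter families. For scalar equations of KdV type, the inverse scattering transform of [9, 10] handles initial data subject to a summability condition.

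Our results concern *regular* solutions, those for which $1+p_{00}q_{20}$ and $1+p_{00}q_{02}$ are everywhere invertible. This condition only has to be checked on the two axes. We prove the following.

1. Every regular solution, commutative or not, on the whole lattice or on a box in it, is given by a finite closed formula in terms of a unique solution of the linearised system (Theorem 3.4).
2. Darboux transformations of arbitrary degree are exactly the linear fractional maps, with polynomial coefficients, of the generating series of the linearised solution (Theorem 4.2).
3. A complex solution on a finite rectangle is a multisoliton solution if and only if it is regular. For almost all solutions we find the exact number of Bäcklund steps required (Theorem 4.5).

To our knowledge these statements are new, also for commuting fields. The method draws on several older ideas. Deducing a Lax pair from the unique solvability of a linear problem underlies dressing and direct linearisation [11, 12]. Determinants with arbitrary entries solve equations of Toda and Hirota type [13, 14]. For one-dimensional discrete Dirac systems, the recovery of a potential from its Weyl function, and the link between rational Weyl functions and Darboux transformations, appear in [15]. Linear fractional maps of Stieltjes functions are familiar from orthogonal polynomials [16], and the factorisation of polynomial Darboux matrices is studied in [17].

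Section 2 fixes the notation and discusses regularity. Section 3 constructs the general solution. Section 4 treats Darboux matrices and solitons, and Section 5 lists some remaining questions.

## 2 Lax representation and regular solutions

Let $\mathfrak A$ be an associative complex algebra with unit. The spectral parameter $\lambda$ commutes with $\mathfrak A$. We often use the fact that $1-ab$ is invertible if and only if $1-ba$ is, where $a,b$ may be elements, matrices or linear maps.

Bäcklund transformations will appear as extra lattice directions, so we work on $\mathbb Z^d$, $d\ge2$, with unit vectors $e_i$. From now on a subscript $x\in\mathbb Z^d$ denotes the value at $x$. Fix distinct complex numbers $\gamma_1=\alpha,\gamma_2=\beta,\gamma_3,\dots,\gamma_d$, and put

$$
z_i=\lambda+\gamma_i,\qquad \varphi_x=\prod_i z_i^{x_i},\qquad \omega_{ij}(x)=1+p_xq_{x+e_i+e_j}.
$$

For $\mathfrak A$-valued fields, the Adler–Yamilov system requires that for $i\ne j$ the element $\omega_{ij}(x)$ be invertible and

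$$
\begin{aligned}
p_{x+e_i}-p_{x+e_j}&=(\gamma_i-\gamma_j)\,\omega_{ij}(x)^{-1}p_x,\\
q_{x+e_j}-q_{x+e_i}&=(\gamma_i-\gamma_j)\,q_{x+e_i+e_j}\,\omega_{ij}(x)^{-1}.
\end{aligned}\tag{2}
$$

Its Lax matrices [1, 5] and their inverses are

$$
\mathrm L_i(x)=\begin{pmatrix}z_i+p_xq_{x+e_i}&p_x\\ q_{x+e_i}&1\end{pmatrix},\qquad
\mathrm L_i(x)^{-1}=\begin{pmatrix}0&0\\0&1\end{pmatrix}+\frac1{z_i}\begin{pmatrix}1\\-q_{x+e_i}\end{pmatrix}\begin{pmatrix}1&-p_x\end{pmatrix}. \tag{3}
$$

System (2) is equivalent to $\mathrm L_i(x+e_j)\mathrm L_j(x)=\mathrm L_j(x+e_i)\mathrm L_i(x)$. Indeed, with $p=p_x$ and $q=q_{x+e_i+e_j}$, the off-diagonal entries of this relation read

$$
(p_{x+e_i}-p_{x+e_j})(1+qp)=(\gamma_i-\gamma_j)p,\qquad (1+qp)(q_{x+e_j}-q_{x+e_i})=(\gamma_i-\gamma_j)q.
$$

Multiplying the first by $q$ on the left and the second by $p$ on the right shows that $1+qp$ is invertible, so they amount to (2). The diagonal entries then agree by direct substitution.

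A *box* is a product of $d$ intervals of integers, finite or infinite. We write $[0,x]$ for the smallest box containing $0$ and $x$.

**Definition 2.1.** A solution of (2) on a box $\Lambda$ is *regular* if $\omega_{ii}(x)$ is invertible whenever $x,x+2e_i\in\Lambda$.

For $i\neq j$ every solution satisfies

$$
\omega_{ii}(x)\,\omega_{ij}(x+e_i)=\omega_{ij}(x)\,\omega_{ii}(x+e_j), \tag{4}
$$

because by (2) both sides equal $\omega_{ij}(x)\omega_{ij}(x+e_i)-(\gamma_i-\gamma_j)p_xq_{x+2e_i+e_j}$. Hence regularity need only be checked on one line in each direction.

For a solution on a box $\Lambda\ni0$, define the fundamental solution $\Psi_x=(\psi^{kl}_x)$ by $\Psi_0=\mathrm I$ and $\Psi_{x+e_i}=\mathrm L_i(x)\Psi_x$. In terms of its rows $\mathbf r_x$ and $\mathbf s_x$, the Lax pair is

$$
\mathbf s_{x+e_i}=q_{x+e_i}\mathbf r_x+\mathbf s_x,\qquad \mathbf r_{x+e_i}=z_i\mathbf r_x+p_x\mathbf s_{x+e_i}. \tag{5}
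$$

By (3), the *reflection*

$$
\hat p_x=-q_{-x},\qquad \hat q_x=-p_{-x},\qquad \hat\Psi_x=\varphi_x\begin{pmatrix}0&1\\1&0\end{pmatrix}\Psi_{-x}\begin{pmatrix}0&1\\1&0\end{pmatrix} \tag{6}
$$

gives a solution on $-\Lambda$ together with its fundamental solution. It preserves regularity.

Finally, let $\mathcal R=\mathfrak A[\lambda,z_1^{-1},\dots,z_d^{-1}]$. This is a free left $\mathfrak A$-module with basis $\lambda^k$ $(k\ge0)$ and $z_i^{-k}$ $(k\ge1)$. A *functional* is a left $\mathfrak A$-linear map to $\mathfrak A$. If $\Lambda\ni0$ is a finite box with lowest corner $-a$ and highest corner $a'$, let $\mathcal V_\Lambda$ be spanned by the $\lambda^k$ with $k\le\sum_i a'_i$ and the $z_i^{-k}$ with $k\le a_i$. For infinite boxes we take unions. For $x\in\Lambda$, the module $\mathcal V_\Lambda$ contains $\varphi_x$ and, by (3), the entries of $\Psi_x$.

We shall enlarge boxes one face at a time. Each new face adds one free generator to $\mathcal V_\Lambda$. It can be taken to be $\varphi_y$, where $y$ is the new highest corner for an upper face, and any point of the face for a lower one.

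## 3 A linearisation scheme

### 3.1 The direct transform

**Proposition 3.1.** For a regular solution on a box $\Lambda\ni0$, there are unique functionals $\mu$ on $\mathcal V_\Lambda$ and $\nu$ on $\mathcal V_{-\Lambda}$ such that

$$
p_x=\mu(\psi^{11}_x),\qquad q_x=\nu(\psi^{22}_x/\varphi_x),\qquad x\in\Lambda. \tag{7}
$$

*Proof.* The statement about $\nu$ follows from that about $\mu$ by the reflection (6), with $\nu=-\hat\mu$. In view of the uniqueness, it suffices to treat finite boxes. By (2) and (3), both $p_x$ and $\psi^{11}_x$ satisfy

$$
w_{x+e_i}-w_{x+e_j}=(\gamma_i-\gamma_j)\,\omega_{ij}(x)^{-1}w_x. \tag{8}
$$

Hence so does $w_x=p_x-\mu(\psi^{11}_x)$, for any functional $\mu$. Start from the box $\{0\}$, where $\mu(1)=p_0$. Suppose that $w=0$ on some box, and add a face $F$ in direction $i$.

Let $F$ be an upper face with highest corner $y$. Then $\psi^{11}_y$ is a monic polynomial of degree $\sum_j y_j$, so exactly one extension of $\mu$ gives $w_y=0$. Any other $x\in F$ has $x+e_j\in F$ for some $j\ne i$, and (8) at $x-e_i$ gives $w_x=0$.

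Let $F$ be the lower face $x_i=-k$. By (3), the coefficient of $z_i^{-k}$ in $\psi^{11}_{-ke_i}$ is $\omega_{ii}(-ke_i)\cdots\omega_{ii}(-2e_i)$, or $1$ if $k=1$. It is invertible by regularity, so exactly one extension of $\mu$ gives $w_{-ke_i}=0$. On $F$, equation (8) says that $w_{x+e_j}$ is an invertible multiple of $w_x$. Thus $w=0$ on $F$. ∎

We call $P_x=\mu(\varphi_x)$, $Q_x=\nu(1/\varphi_x)$ the *transform* of $(p,q)$. It solves the linearised system

$$
P_{x+e_i}-P_{x+e_j}=(\gamma_i-\gamma_j)P_x,\qquad Q_{x+e_j}-Q_{x+e_i}=(\gamma_i-\gamma_j)Q_{x+e_i+e_j}. \tag{9}
$$

The same induction, with $\varphi_x$ in place of $\psi_x^{11}$, shows that every solution of (9) on $\Lambda$ comes from a unique pair of functionals on $\mathcal V_\Lambda$ and $\mathcal V_{-\Lambda}$.

### 3.2 The inverse transform

Now let $\mu,\nu$ be functionals on all of $\mathcal R$, define $P,Q$ as above, and assume that

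$$
\Delta_i:=1+P_{-e_i}Q_{e_i}\quad\text{is invertible for every } i. \tag{10}
$$

Define a left $\mathfrak A$-linear operator on $\mathcal R$ by

$$
(\partial_\mu f)(\lambda)=\mu_\kappa\!\left(\frac{f(\lambda)-f(\kappa)}{\lambda-\kappa}\right),
$$

where $\mu_\kappa$ means that $\mu$ acts in the variable $\kappa$. Then $\partial_\mu1=0$, and

$$
\partial_\mu(z_if)=z_i\,\partial_\mu f+\mu(f),\qquad \partial_\mu\varphi_y=\sum\pm\,\mu(\varphi_{y-v^+})\,\varphi_{v^-}. \tag{11}
$$

The sum runs over the edges of any lattice path from $0$ to $y$. Here $v^-$ and $v^+$ are the lower and upper ends of an edge, and the sign is $+$ if the edge is traversed upwards. The formula follows by telescoping $\varphi_v(\lambda)\varphi_{y-v}(\kappa)$ along the path.

For $x\in\mathbb Z^d$ define an operator on rows $(f,g)\in\mathcal R^2$ by

$$
\mathcal K_x(f,g)=\big(f+\varphi_x\,\partial_\nu(g/\varphi_x),\ \ g-\partial_\mu f\big).
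$$

The first identity in (11) gives

$$
\mathcal K_{x+e_i}(f,g)=\mathcal K_x(f,g)-\nu(g/\varphi_{x+e_i})\,(\varphi_x,0), \tag{12}
$$

$$
\mathcal K_{x+e_i}(z_if,z_ig)=z_i\,\mathcal K_x(f,g)-(0,\mu(f)). \tag{13}
$$

We call $x$ *admissible* if $\mathcal K_x$ is bijective.

Admissibility is a finite condition. Choose a shortest path $0=y_0,y_1,\dots,y_K=x$ in which all upward steps come first. For its $h$-th step, let $\sigma_h=\pm1$ be the direction, $y_h^+$ the upper end and $y_{l(h)}$ the lower end. Let $\mathrm P_x$ and $\mathrm Q_x$ be the square matrices, indexed by $0,\dots,K$, whose only nonzero entries are

$$
(\mathrm P_x)_{k,l(h)}=\sigma_hP_{y_k-y_h^+}\quad(1\le h\le k),\qquad (\mathrm Q_x)_{k,l(h)}=\sigma_hQ_{y_h^+-y_k}\quad(k<h\le K). \tag{14}
$$

They involve only values of $P$ and $Q$ on $[0,x]$.

**Lemma 3.2.** The following are equivalent: $x$ is admissible; $\mathcal K_x$ is bijective on $\mathcal V_{[0,x]}^2$; the matrix $\mathrm I-\mathrm P_x\mathrm Q_x$ is invertible. In particular, $0$ is admissible.

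*Proof.* By (11), $\varphi_x\partial_\nu(\varphi_y/\varphi_x)=\sum\pm Q_{v^+-y}\,\varphi_{v^-}$, summed along any path from $x$ to $y$. Hence $\mathcal K_x$ preserves $\mathcal V_\Lambda^2$ for every box $\Lambda\supset[0,x]$.

Add a face in direction $i$ to such a box, with new generator $\varphi_y$. Use paths that enter the face only at their last step. On the two coefficients of $\varphi_y$, the operator $\mathcal K_x$ induces the identity for an upper face, and

$$
(f,g)\mapsto(f-gQ_{e_i},\ g+fP_{-e_i})
$$

for a lower face. Both maps are bijective by (10). Therefore $\mathcal K_x$ is bijective on $\mathcal R^2/\mathcal V_{[0,x]}^2$, which proves the first equivalence.

The functions $\varphi_{y_0},\dots,\varphi_{y_K}$ form a basis of $\mathcal V_{[0,x]}$. In this basis $\mathcal K_x$ acts on rows of coefficients by

$$
(\mathbf f,\mathbf g)\mapsto(\mathbf f-\mathbf g\,\mathrm Q_x,\ \mathbf g-\mathbf f\,\mathrm P_x). \tag{15}
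$$

This proves the second equivalence. ∎

**Proposition 3.3.** At admissible points, define the rows of a matrix $\Psi_x$ by

$$
\mathcal K_x\mathbf r_x=(\varphi_x,0),\qquad \mathcal K_x\mathbf s_x=(0,1), \tag{16}
$$

and define $p_x,q_x$ by (7). On any box of admissible points, whether or not it contains $0$, relations (5) hold and $(p,q)$ is a regular solution of (2).

*Proof.* From (12), (13) and (16) we obtain

$$
\mathcal K_x\mathbf s_{x+e_i}=(q_{x+e_i}\varphi_x,\,1)=\mathcal K_x(q_{x+e_i}\mathbf r_x+\mathbf s_x),
$$

$$
\mathcal K_{x+e_i}(z_i\mathbf r_x)=(\varphi_{x+e_i},\,-p_x)=\mathcal K_{x+e_i}(\mathbf r_{x+e_i}-p_x\mathbf s_{x+e_i}).
$$

Injectivity gives (5).

Consequently $\mathrm Z\Psi_x=0$, where $\mathrm Z=\mathrm L_i(x+e_j)\mathrm L_j(x)-\mathrm L_j(x+e_i)\mathrm L_i(x)$ is polynomial in $\lambda$. Relations (12) and (13) imply

$$
\mathcal K_x(\lambda f,\lambda g)=\lambda\,\mathcal K_x(f,g)+\big(\nu(g/\varphi_x)\varphi_x,\ -\mu(f)\big).
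$$

So, acting on rows, $\mathcal K_x(\mathrm Z\Psi_x)=(\mathrm Z+\text{terms of lower degree})\operatorname{diag}(\varphi_x,1)$. Hence $\mathrm Z=0$, and (2) holds.

To prove regularity, put $\theta_i(x)=1-\nu(\psi_x^{12}/\varphi_{x+e_i})$. By (12) and (16),

$$
\mathcal K_{x+e_i}=\mathcal K_x\circ\Theta,\qquad \Theta(f,g)=(f,g)-\nu(g/\varphi_{x+e_i})\,\mathbf r_x, \tag{17}
$$

and $\Theta$ is bijective if and only if $\theta_i(x)$ is invertible. Next, the second components of (5) give

$$
\nu(\psi^{22}_x/\varphi_{x+e_i})=q_{x+e_i}\theta_i(x),\qquad
\theta_i(x+e_j)=\theta_i(x)-p_x\,\nu(\psi^{22}_{x+e_j}/\varphi_{x+e_i+e_j}). \tag{18}
$$

Therefore, for all $i$ and $j$, including $i=j$,

$$
\omega_{ij}(x)\,\theta_i(x+e_j)=\theta_i(x). \tag{19}
$$

On a box of admissible points, (17) shows that $\theta_i$ is invertible on every edge. By (19), so is $\omega_{ii}$. ∎

We can now state the general solution.

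**Theorem 3.4.** Let $\Lambda\ni0$ be a box, possibly all of $\mathbb Z^d$. The transform $(p,q)\mapsto(P,Q)$ is a bijection from the regular solutions of (2) on $\Lambda$ onto the solutions of (9) on $\Lambda$ such that

(i) $1+P_{-e_i}Q_{e_i}$ is invertible whenever $e_i,-e_i\in\Lambda$;

(ii) $\mathrm I-\mathrm P_x\mathrm Q_x$ is invertible for every $x\in\Lambda$.

Its inverse is

$$
p_x=\sum_{k=0}^K\big[(\mathrm I-\mathrm P_x\mathrm Q_x)^{-1}\big]_{Kk}\,P_{y_k},\qquad
q_x=\sum_{k=0}^K\big[(\mathrm I-\mathrm Q_x\mathrm P_x)^{-1}\big]_{0k}\,Q_{x-y_k}. \tag{20}
$$

*Proof.* Let $(P,Q)$ satisfy (9), (i) and (ii). Extend its functionals by zero on the remaining basis elements of $\mathcal R$. Then (10) holds, and all points of $\Lambda$ are admissible by Lemma 3.2. Proposition 3.3 gives a regular solution. Since (16) yields $\Psi_0=\mathrm I$, the transform of this solution is $(P,Q)$. Solving (16) in the form (15) and substituting into (7) gives (20).

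Conversely, take a regular solution, with its fundamental solution $\Psi_x$ and its functionals. Since $\psi^{11}_{-e_i}=1/z_i$ and $\psi^{22}_{e_i}=1$, we have $P_{-e_i}=p_{-e_i}$ and $Q_{e_i}=q_{e_i}$ whenever these points lie in $\Lambda$. So (i) follows from regularity. Extend $\mu,\nu$ to $\mathcal R$ in any way that satisfies (10), for instance by zero.

Relations (5), (7), (12) and (13) give

$$
\mathcal K_{x+e_i}\mathbf s_{x+e_i}=q_{x+e_i}\big(\mathcal K_x\mathbf r_x-(\varphi_x,0)\big)+\mathcal K_x\mathbf s_x,
$$

$$
\mathcal K_{x+e_i}\mathbf r_{x+e_i}=z_i\,\mathcal K_x\mathbf r_x+p_x\big(\mathcal K_{x+e_i}\mathbf s_{x+e_i}-(0,1)\big).
$$

Thus $\mathrm E_x=\mathcal K_x\Psi_x-\operatorname{diag}(\varphi_x,1)$ satisfies $\mathrm E_{x+e_i}=\mathrm L_i(x)\mathrm E_x$. As $\mathrm E_0=0$ and the Lax matrices are invertible, (16) holds throughout $\Lambda$.

Relations (17)–(19) were derived from (5), (7) and (16) alone, so they apply here. We have $\theta_i(0)=1$, and $\theta_i(-e_i)=\Delta_i$ if $-e_i\in\Lambda$. By (19) and regularity, $\theta_i$ is invertible on every edge of $\Lambda$ in direction $i$. By (17), admissibility spreads from $0$ to all of $\Lambda$. Hence (ii) holds and the solution is recovered by (20). ∎

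The first cases of (20) are

$$
p_0=P_0,\qquad q_{e_i}=Q_{e_i},\qquad p_{e_i}=P_{e_i}+P_0Q_{e_i}P_0,\qquad q_{e_i+e_j}=(1-Q_{e_i+e_j}P_0)^{-1}Q_{e_i+e_j}.
$$

**Remark 3.5.** The theorem solves the Cauchy problem for a regular solution with data on a monotone staircase through $0$ that joins the extreme corners of a finite box. Indeed, by (8), the functions $\psi^{11}_x$ on a new lower face are invertible multiples of one another modulo the old module. So in Proposition 3.1 the new lowest corner can replace $-ke_i$. Equations (7) along the staircase are then triangular linear systems for $\mu$ and $\nu$, and (20) gives all remaining values.

## 4 Darboux transformations and solitons

We return to $d=2$ and write $x=(n,m)$.

### 4.1 Darboux matrices of arbitrary degree

The determining equations of the Darboux–Lax scheme [1] for two solutions $(p,q)$ and $(\tilde p,\tilde q)$ are $\mathrm B_{x+e_i}\mathrm L_i(x)=\tilde{\mathrm L}_i(x)\mathrm B_x$. For any two solutions they are solved by

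$$
\mathrm B_x=\tilde\Psi_x\,\mathrm B_0\,\Psi_x^{-1}, \tag{21}
$$

with $\mathrm B_0$ arbitrary. The notion therefore has content only if the dependence on $\lambda$ is restricted.

**Definition 4.1.** For two solutions on $\mathbb Z^2$, the family (21) is a *Darboux matrix* if the $\mathrm B_x$ are polynomials in $\lambda$ of uniformly bounded degree. For $\mathfrak A=\mathbb C$ we also require $\det\mathrm B_0\not\equiv0$, and call $\deg\det \mathrm B_0$ the *order*.

The Bäcklund transformation of [1], with parameter $\varepsilon\notin\{\alpha,\beta\}$, is system (2) with $\gamma_3=\varepsilon$, read as a step from the plane $x_3=0$ to the plane $x_3=-1$. Its Darboux matrix is $z_3\mathrm L_3^{-1}$, and that of the opposite step is $\mathrm L_3$. We call both steps *elementary*. They have order one, and they preserve regularity by (4).

To a regular solution on $\mathbb Z^2$ we attach formal *Weyl series* at the three points $\xi\in\{\infty,-\alpha,-\beta\}$:

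$$
b_\infty=\sum_{k\ge0}\mu(\lambda^k)\,\lambda^{-k-1},\qquad b_{-\gamma_i}=-\sum_{k\ge0}\mu(z_i^{-k-1})\,z_i^k .
$$

The series $c_\xi$ are defined in the same way from $\nu$. These are the expansions of $\mu_\kappa\big(1/(\lambda-\kappa)\big)$ and $\nu_\kappa\big(1/(\lambda-\kappa)\big)$. Their coefficients are, up to sign, the values of $\mu$ and $\nu$ on a basis. So giving the six series is the same as giving $(P,Q)$.

**Theorem 4.2.** Let $(p,q)$ and $(\tilde p,\tilde q)$ be regular solutions on $\mathbb Z^2$, and let $\mathrm B_0=(B^{kl})$ be a polynomial matrix (nonsingular if $\mathfrak A=\mathbb C$). Then (21) is a Darboux matrix if and only if, at each of the three points $\xi$,

$$
\tilde b_\xi\,(B^{22}-B^{21}b_\xi)=B^{11}b_\xi-B^{12},\qquad \tilde c_\xi\,(B^{11}+B^{12}c_\xi)=B^{21}+B^{22}c_\xi. \tag{22}
$$

In that case all the $\mathrm B_x$ have the same degree.

*Proof.* Fix $\xi$ and put

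$$
\mathrm G=\begin{pmatrix}1&-b_\xi\\c_\xi&1\end{pmatrix},\qquad \mathrm W_x=\Psi_x\,\mathrm G\,\operatorname{diag}(\varphi_x^{-1},1).
$$

We have $fb_\xi-\partial_\mu f=\mu_\kappa\big(f(\kappa)/(\lambda-\kappa)\big)$, expanded at $\xi$, and likewise for $c_\xi$ and $\nu$. So (16) gives, for $k=1,2$,

$$
W_x^{k1}=\delta_{k1}+\nu_\kappa\!\left(\frac{\psi^{k2}_x(\kappa)}{\varphi_x(\kappa)(\lambda-\kappa)}\right),\qquad
W_x^{k2}=\delta_{k2}-\mu_\kappa\!\left(\frac{\psi^{k1}_x(\kappa)}{\lambda-\kappa}\right). \tag{23}
$$

Thus $\mathrm W_x$ is a power series at $\xi$. At $\infty$ its constant term is $\mathrm I$. At $-\gamma_i$, the first relation in (18) and its reflection show that the constant term is

$$
\begin{pmatrix}1&p_{x-e_i}\\-q_{x+e_i}&1\end{pmatrix}\operatorname{diag}\big(\theta_i(x),\hat\theta_i(-x)\big),
$$

where $\hat\theta_i$ belongs to the reflected solution (6). The first factor is invertible by regularity, and the second by the proof of Theorem 3.4. Hence $\mathrm W_x$, and in particular $\mathrm G=\mathrm W_0$, is invertible as a power series.

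Let $\mathrm H=\tilde{\mathrm G}^{-1}\mathrm B_0\mathrm G$. Relations (22) say exactly that $\mathrm H$ is diagonal. Formula (21) becomes

$$
\mathrm B_x=\tilde{\mathrm W}_x\begin{pmatrix}H^{11}&\varphi_xH^{12}\\ \varphi_x^{-1}H^{21}&H^{22}\end{pmatrix}\mathrm W_x^{-1}.
$$

So $\mathrm B_x$ has the same pole order at $\xi$ as the middle factor. The order of $\varphi_x$ at $\xi$ takes every integer value. If $\mathrm H$ is not diagonal, the pole order of $\mathrm B_x$ is therefore unbounded. If $\mathrm H$ is diagonal at all three points, then $\mathrm B_x$ has no pole at $-\alpha$ or $-\beta$, and its pole order at $\infty$ does not depend on $x$. ∎

For $\mathfrak A=\mathbb C$ the scheme thus reduces to choosing a single polynomial matrix $\mathrm B_0$. It defines a transformation to a regular solution precisely when the series obtained from (22) have the form of Weyl series and satisfy (i) and (ii). The new solution is then unique and is given by (20), with no Riccati equation to integrate. Composition of transformations is multiplication of the matrices $\mathrm B_0$.

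**Corollary 4.3.** Let $\mathfrak A=\mathbb C$. A regular solution on $\mathbb Z^2$ is a Darboux transform of the zero solution if and only if its three series $b_\xi$ are expansions of one rational function $b$, and its three series $c_\xi$ are expansions of one rational function $c$. The least order of such a transformation is the total number of poles of $b$ and $c$, counted with multiplicity.

*Proof.* For the zero seed, (22) reads $b_\xi B^{22}=-B^{12}$ and $c_\xi B^{11}=B^{21}$, where the series are those of the new solution. Since $\det\mathrm B_0\not\equiv0$, neither $B^{11}$ nor $B^{22}$ vanishes. This gives rationality.

Conversely, write $b=b_{\rm n}/b_{\rm d}$ and $c=c_{\rm n}/c_{\rm d}$ in lowest terms, with monic denominators. The solutions of these relations are the matrices

$$
\mathrm G_0\operatorname{diag}(h_1,h_2),\qquad \mathrm G_0=\begin{pmatrix}c_{\rm d}&-b_{\rm n}\\c_{\rm n}&b_{\rm d}\end{pmatrix}, \tag{24}
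$$

with nonzero polynomials $h_1,h_2$. As $b$ and $c$ vanish at infinity, $\deg\det\mathrm G_0=\deg b_{\rm d}+\deg c_{\rm d}$. ∎

### 4.2 Completeness of soliton solutions

Let $\eta_1,\dots,\eta_r,\zeta_1,\dots,\zeta_s$ be distinct complex numbers other than $\alpha,\beta$, and let $u_i,v_j\in\mathfrak A$. Put

$$
\mathrm U=\operatorname{diag}\big(u_i\,\varphi_x(-\eta_i)\big),\qquad \mathrm V=\operatorname{diag}\big(v_j/\varphi_x(-\zeta_j)\big),\qquad C_{ij}=\frac1{\zeta_j-\eta_i},
$$

where $\varphi_x(-\eta)=(\alpha-\eta)^n(\beta-\eta)^m$. With $\mathbf 1$ a column of ones, the *multisoliton solution of type* $(r,s)$ is

$$
p_x=\mathbf 1^T\mathrm U(\mathrm I-\mathrm C\mathrm V\mathrm C^T\mathrm U)^{-1}\mathbf 1,\qquad q_x=\mathbf 1^T\mathrm V(\mathrm I-\mathrm C^T\mathrm U\mathrm C\mathrm V)^{-1}\mathbf 1. \tag{25}
$$

For commuting fields, Cauchy matrix formulas of this kind are standard [7, 18]. The solutions of [1] are the types $(1,1)$ and $(2,1)$ with $\zeta_1=0$. We derive (25) for arbitrary $\mathfrak A$, in a way that shows its relation to elementary transformations.

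**Proposition 4.4.** Formula (25) is a regular solution on every box on which $\mathrm I-\mathrm C\mathrm V\mathrm C^T\mathrm U$ is invertible.

*Proof.* Add $r+s$ lattice directions with parameters $\eta_i$ and $\zeta_j$. Let $w$ have coordinate $-1$ in the $\eta$-directions, $+1$ in the $\zeta$-directions and $0$ in the first two, and put $y=x+w$. Take

$$
\mu(f)=\sum_i\operatorname{Res}_{-\eta_i}(f)\,u_i',\qquad \nu(f)=\sum_j\operatorname{Res}_{-\zeta_j}(f)\,v_j',
$$

where $u_i=\operatorname{Res}_{-\eta_i}(\varphi_w)\,u'_i$ and $v_j=\operatorname{Res}_{-\zeta_j}(1/\varphi_w)\,v'_j$. All the $\Delta_i$ equal $1$.

For $(f,g)\in\mathcal V_{[0,y]}^2$, the poles of $f$ at $-\eta_i$ and of $g/\varphi_y$ at $-\zeta_j$ are at most simple. Hence $\mathcal K_y=1-\iota\pi$ on this module, where $\pi(f,g)=(\mathbf X,\mathbf Y)$ is given by

$$
X_i=\operatorname{Res}_{-\eta_i}(f)\,u_i',\qquad Y_j=\operatorname{Res}_{-\zeta_j}(g/\varphi_y)\,v_j',
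$$

and

$$
\iota(\mathbf X,\mathbf Y)=\Big(\varphi_y\sum_j\frac{Y_j}{\lambda+\zeta_j},\ -\sum_i\frac{X_i}{\lambda+\eta_i}\Big).
$$

Since $\pi\iota(\mathbf X,\mathbf Y)=(\mathbf Y\mathrm C^T\mathrm U,\ \mathbf X\mathrm C\mathrm V)$, the point $y$ is admissible exactly when $\mathrm I-\mathrm C\mathrm V\mathrm C^T\mathrm U$ is invertible. The equation $\mathcal K_y(f,g)=(\delta_1\varphi_y,\delta_2)$ reduces to

$$
\mathbf X=(\delta_1\mathbf 1^T+\mathbf Y\mathrm C^T)\,\mathrm U,\qquad \mathbf Y=(\delta_2\mathbf 1^T+\mathbf X\mathrm C)\,\mathrm V. \tag{26}
$$

By (7), $p=\sum_i X_i$ for $(\delta_1,\delta_2)=(1,0)$, and $q=\sum_j Y_j$ for $(\delta_1,\delta_2)=(0,1)$. This is (25), and Proposition 3.3 applies. ∎

Now pass from $0$ to $w$ one coordinate at a time. The same computation gives the zero solution on the first plane. On each later plane it gives (25) for a subset of the parameters, with $u_i,v_j$ rescaled by nonzero numbers. If all the matrices involved are invertible on $\mathbb Z^2$, Proposition 3.3 shows that consecutive planes are related by elementary transformations. In that case (25) is reached from zero in $r+s$ steps.

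From now on $\mathfrak A=\mathbb C$ and $\Lambda=[0,N]\times[0,M]$. Put $K=N+M$, and let $\Gamma$ be a monotone staircase from $0$ to $(N,M)$. Then $\mathcal V_\Lambda$ consists of the polynomials of degree at most $K$, and $\mathcal V_{-\Lambda}=\mathcal V_\Lambda/\varphi_{(N,M)}$.

By Theorem 3.4, the regular solutions on $\Lambda$ form a nonempty Zariski open subset of $\mathbb C^{2K+2}$, with coordinates $(P,Q)|_\Gamma$. By (20) and Remark 3.5, the values $(p,q)|_\Gamma$ are birationally equivalent coordinates. *Almost all* will mean all outside a countable union of proper algebraic subsets.

**Theorem 4.5.**

(a) A solution on $\Lambda$ is regular if and only if it has the form (25) with $\det(\mathrm I-\mathrm C\mathrm V\mathrm C^T\mathrm U)\ne0$ throughout $\Lambda$. One can always take $r,s\le K+1$.

(b) Let $\ell=\lceil(K+1)/2\rceil$. Almost every regular solution on $\Lambda$ extends to a solution on $\mathbb Z^2$ that is obtained from the zero solution by $2\ell$ elementary transformations, with all intermediate solutions defined on all of $\mathbb Z^2$.

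(c) For almost every regular solution on $\Lambda$, fewer steps do not suffice. More generally, no Darboux transformation of order less than $2\ell$ takes the zero solution to a regular extension of it.

*Proof.* (a) The "if" part is Proposition 4.4. For the converse, let $\mu,\nu$ be the functionals of a regular solution on $\Lambda$.

We first extend them by means of rational functions. A rational function that vanishes at $\infty$ and is regular at $-\alpha,-\beta$ defines a functional on $\mathcal R$ through its three expansions. For $1/(\lambda-\kappa)$ this functional is evaluation at $\kappa$.

Put $b_{\rm n}=\sum_{k=0}^K\mu(\lambda^k)\lambda^{K-k}$ and $b_{\rm d}=\lambda^{K+1}+t$, with $t\in\mathbb C$ to be chosen. If $b_{\rm n}=0$, put $b_{\rm d}=1$ instead. Then $b=b_{\rm n}/b_{\rm d}$ has the required expansion at $\infty$ up to $O(\lambda^{-K-2})$.

Next choose $K+1$ distinct points other than $-\alpha,-\beta$ and, if $b_{\rm n}\neq0$, other than the zeros of $b_{\rm n}$. Evaluations at these points span the dual of $\mathcal V_{-\Lambda}$. So $\nu$ is extended by some $c=c_{\rm n}/c_{\rm d}$ in lowest terms, where $c_{\rm d}$ is monic with simple zeros among the chosen points.

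Let $D=b_{\rm d}c_{\rm d}+b_{\rm n}c_{\rm n}$. We can arrange that $D$ has simple zeros, that $b_{\rm n}$ and $b_{\rm d}$ are coprime, and that $Db_{\rm d}$ does not vanish at $-\alpha,-\beta$. If $b_{\rm n}=0$, this holds because $D=c_{\rm d}$. Otherwise $c_{\rm d}$ is coprime to $b_{\rm n}c_{\rm n}$, so $D$ has a multiple zero only if $-t$ is a critical value of $\lambda^{K+1}+b_{\rm n}c$. Each of the three requirements thus excludes finitely many $t$.

Now $\Delta_i=1+b(-\gamma_i)c(-\gamma_i)\ne0$, since $1+bc=D/(b_{\rm d}c_{\rm d})$. By the proof of Theorem 3.4, equations (16), and hence (23), hold on $\Lambda$ for these extensions. With $\mathrm G_0$ as in (24), it follows that

$$
\Phi_x=\Psi_x\,\mathrm G_0\operatorname{diag}(\varphi_x^{-1},1)=\mathrm W_x\operatorname{diag}(c_{\rm d},b_{\rm d})
$$

is a polynomial matrix with determinant $D$.

Let $r=\deg b_{\rm d}$ and $s=\deg c_{\rm d}$. Label the zeros of $D$, in any order, as $-\eta_1,\dots,-\eta_r,-\zeta_1,\dots,-\zeta_s$, and set

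$$
\mathrm F_x=\Phi_x\operatorname{diag}\Big(\prod_j(\lambda+\zeta_j)^{-1},\ \prod_i(\lambda+\eta_i)^{-1}\Big).
$$

Then $\det\mathrm F_x=1$. By (23) and (7), $\mathrm F_x(\infty)=\mathrm I$ and

$$
F^{12}_x=-p_x\lambda^{-1}+O(\lambda^{-2}),\qquad F^{21}_x=q_x\lambda^{-1}+O(\lambda^{-2}). \tag{27}
$$

At each zero of $D$ the columns of $\mathrm G_0$ are proportional, and both are nonzero by coprimality. So there are constants $u_i,v_j$, independent of $x$, such that the columns of $\mathrm F_x$ satisfy

$$
\operatorname{Res}_{-\zeta_j}\mathrm F_x^{(1)}=V_{jj}\,\mathrm F_x^{(2)}(-\zeta_j),\qquad \operatorname{Res}_{-\eta_i}\mathrm F_x^{(2)}=-U_{ii}\,\mathrm F_x^{(1)}(-\eta_i).
$$

For a row of the form

$$
\Big(\delta_1+\sum_j\frac{Y_j}{\lambda+\zeta_j},\ \ \delta_2-\sum_i\frac{X_i}{\lambda+\eta_i}\Big),
$$

these residue conditions are exactly (26).

Suppose such a row solves (26) with $\delta_1=\delta_2=0$. Its determinant with either row of $\mathrm F_x$ has no poles and vanishes at infinity, so it is zero. As $\det\mathrm F_x=1$, the row itself is zero. Thus (26) is uniquely solvable at every $x\in\Lambda$, and (27) gives (25).

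(b) Take $r=s=\ell$. Let $S:\mathbb C^{4\ell}\dashrightarrow\mathbb C^{2K+2}$ send $(\eta,\zeta,u,v)$ to the values of (25) on $\Gamma$. The map $t^{-1}S(\eta,\zeta,tu,tv)$ is regular at $t=0$, where it equals

$$
S_0=\Big(\sum_iu_i\,\varphi_x(-\eta_i),\ \ \sum_jv_j/\varphi_x(-\zeta_j)\Big)_{x\in\Gamma}.
$$

Let all $u_i,v_j$ be nonzero. A linear form annihilating the image of $dS_0$ corresponds to an element of $\mathcal V_\Lambda$ with double zeros at all $-\eta_i$, together with an element of $\mathcal V_{-\Lambda}$ with double zeros at all $-\zeta_j$. Both vanish, because $2\ell>K$. So $dS_0$ is surjective. Taking $t$ small, we see that $dS$ is surjective on a nonempty Zariski open set.

The chain of $2\ell$ steps described after Proposition 4.4 exists on $\mathbb Z^2$ if countably many determinants are nonzero. Each is a rational function of the parameters and equals $1$ at $u=v=0$. So the excluded parameters lie in countably many hypersurfaces.

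Choose a point outside these hypersurfaces at which $dS$ is surjective. Through it choose an affine subspace of dimension $2K+2$ on which this differential is bijective. The image of the subspace contains a nonempty Zariski open set. The hypersurfaces meet the subspace in sets of smaller dimension, whose images lie in proper algebraic subsets. This proves (b).

(c) A chain of $k$ elementary transformations starting from zero ends at a regular solution, and it has a Darboux matrix of order $k$. If the order is less than $2\ell$, then by Corollary 4.3 one of $b,c$ has at most $\ell-1$ poles. Such rational functions, vanishing at infinity, depend on at most $2\ell-2\le K$ parameters. So $\mu|_{\mathcal V_\Lambda}$ or $\nu|_{\mathcal V_{-\Lambda}}$ lies in a fixed proper algebraic subset of a space of dimension $K+1$. ∎

**Remark 4.6.** Irregular solutions exist, so regularity cannot be dropped. On the path $(0,0),(1,0),(2,0),(2,1)$ take $p_{(0,0)}=q_{(2,1)}=1$, $q_{(2,0)}=-1$ and all other values zero. System (2) gives $q_{(1,1)}=\alpha-\beta-1$, so $\omega_{12}(0)=\alpha-\beta\ne0$ and the solution fills $[0,2]\times[0,1]$. However, $\omega_{11}(0)=0$.

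## 5 Conclusions

We have given the general regular solution of the Adler–Yamilov system in closed form, in any lattice dimension and over any associative algebra. On the plane, Darboux transformations of all degrees act on its Weyl series by linear fractional maps. For complex fields, the solutions reached from zero on the whole plane are those with rational Weyl series. On a finite rectangle the multisoliton solutions exhaust the regular solutions, and the number of elementary steps is determined exactly for almost all of them.

Several questions remain.

1. *Irregular solutions.* By (4), a failure of regularity runs along an entire strip. A description of these solutions needs additional data attached to such strips.
2. *Other lattice systems of NLS type.* The derivative NLS discretisations of [2, 6] have Lax matrices invariant under a reduction group. It is natural to look for an equivariant version of the operators $\mathcal K_x$.
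3. *Matrix fields.* Theorems 3.4 and 4.2 and Proposition 4.4 cover this case, but the step count of Theorem 4.5 is proved only for scalar fields.
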